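\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Electrodiffusion with Joule heating]{On the Non-isothermal Nernst-Planck-Navier-Stokes System with Joule Heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The available global regularity results for non-isothermal electrodiffusion require a nearly constant initial temperature. We study $N$ ionic species in an incompressible viscous solvent whose temperature is determined by the balance of energy, including Joule heating, viscous heating, and the transport of heat by the ions. On the three-dimensional torus with Stokes flow, we prove that arbitrary smooth data generate a unique global smooth solution. The number of species and their valences are arbitrary, and the diffusivities may differ by a small relative amount that depends neither on the data nor on the valences. The corresponding isothermal problem is open, even for equal diffusivities. For Navier--Stokes flow, the concentrations, the electric field, and the inverse temperature are bounded independently of the velocity, so a singularity can only originate in the fluid. In two dimensions we obtain global regularity with Navier--Stokes flow, and all diffusivities are allowed if the heat capacity of the ions is large enough. These global solutions converge exponentially to equilibrium. The proofs rest on a family of Lyapunov functionals that are subcritical in three dimensions.
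\end{abstract}

\maketitle

\section{Introduction}

Ions in a solution diffuse, follow the flow, and migrate in the electric field that they generate. An ionic current also exchanges heat with the solution, and the temperature in turn sets the mobility of the ions. This feedback matters in energy storage and in semiconductor devices \cite{JvR,Jungel}, but most of the mathematical theory of electrodiffusion removes it by fixing the temperature.

Abdo and Lin \cite{AL} recently studied many ionic species in a two-dimensional viscous fluid with variable temperature. They proved global well-posedness when the initial temperature is close to a constant. In their model the temperature acts on the ions, but the heat equation does not record the energy that the ions gain or lose. We show that arbitrary data can be treated in a model where this energy is accounted for. The exchange of heat even gives three-dimensional regularity in a regime where the isothermal problem is open.

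\smallskip
\noindent
{\bf Non-isothermal Poisson--Nernst--Planck system.}
We set the elementary charge and Boltzmann's constant equal to one. Consider $N$ species with concentrations $c_i$, valences $z_i\in\mathbb R$, and diffusivities $D_i>0$, at a common temperature $T>0$. As in \cite{AHL}, Einstein's relation leads to the fluxes
\begin{equation}\label{flux}
J_i=-D_i\Big(\na c_i+\frac{z_ic_i}{T}\na\phi\Big),\qquad i=1,\dots,N,
\end{equation}
where $\phi$ is the electric potential.

Each ion has internal energy $\gamma T$, and the solvent has a constant heat capacity. We choose the unit of concentration so that the latter equals $\gamma$. The internal energy density is then $\gamma nT$, and we take its flux to be $\gamma(T\sum_iJ_i-K\na T)$, where
\begin{equation}\label{nK}
n=1+\sum_{i=1}^Nc_i,\qquad K=\kappa+\ell\sum_{i=1}^ND_ic_i .
\end{equation}
Here $\kappa>0$ is the thermal diffusivity of the solvent. The second term in $K$ is the Wiedemann--Franz contribution of the ions, with $\ell>0$. The values $\gamma=\frac32,\frac52,3$ are the classical ones for rigid particles. The value $\ell=1$ means that the energy $\gamma c_iT$ of each species is transported by the same operator as $c_i$, because
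\[
TJ_i-D_ic_i\na T=-D_i\Big(\na(c_iT)+\frac{z_i\,c_iT}{T}\na\phi\Big).
\]
For one species, no solvent, $\gamma=\frac32$ and $\ell=1$, these are the fluxes of the energy-transport model of Chen et al.\ \cite{Chen,Jungel}. The electric field supplies heat at the rate $-\sum_iz_iJ_i\cdot\na\phi$, which is the Joule term.

\smallskip
\noindent
{\bf Non-isothermal Nernst--Planck--Navier--Stokes system.}
Coupling these laws to an incompressible fluid with velocity $u$ and pressure $p$ gives
\begin{subequations}\label{sys}
\begin{align}
&\pa_tc_i+u\cdot\na c_i+\na\cdot J_i=0,\qquad i=1,\dots,N,\label{sys-c}\\
&-\varepsilon\Delta\phi=\rho=\sum_{i=1}^Nz_ic_i,\label{sys-phi}\\
&\pa_tu+\iota\,u\cdot\na u+\na p-\nu\Delta u=-\rho\na\phi,\qquad\na\cdot u=0,\label{sys-u}\\
&\pa_t(nT)+u\cdot\na(nT)+\na\cdot\Big(T\sum_{i=1}^NJ_i-K\na T\Big)
=\frac1\gamma\Big(-\sum_{i=1}^Nz_iJ_i\cdot\na\phi+2\nu|\DD u|^2\Big).\label{sys-T}
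\end{align}
\end{subequations}
Here $\varepsilon,\nu>0$, and $\DD u$ is the symmetric part of $\na u$. The choice $\iota=1$ is Navier--Stokes flow and $\iota=0$ is Stokes flow. The system conserves energy and produces entropy (Lemma~\ref{lem:laws}).

\smallskip
\noindent
{\bf Literature review.}
At constant temperature, two-dimensional global regularity for arbitrary species is proved in \cite{BFS,CI}, and three-dimensional weak solutions are constructed in \cite{FS}. Constantin, Ignatova, and Lee \cite{CIL} obtained large smooth solutions in three dimensions with Stokes flow in two cases. One is that of two species. In the other, all diffusivities are equal and all valences are $\pm1$. They point out that the general problem is open even without a fluid. To our knowledge it remains open for three species with equal diffusivities and unrestricted valences. For general species in a porous medium, the recent result \cite{AG} requires small data.

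Two lines of work treat a variable temperature. In the first, the temperature solves an advection--diffusion equation with no source. Abdo, Hu, and Lin \cite{AHL} constructed three-dimensional weak solutions for the flux \eqref{flux} with equal diffusivities. The model of \cite{AL} adds a thermodiffusive term $c_i\log c_i\na\log T$ to this flux. Its free energy balance contains a term in $\Delta T$ that has no sign, and this term is controlled there by the smallness of the temperature oscillation.

In the second line, the temperature obeys an energy balance. The Poisson--Nernst--Planck--Fourier system of \cite{LWL} has global smooth solutions near equilibrium \cite{HLLL,JLZ}. Large weak solutions are known for saturated charged mixtures \cite{BPZ} and for uniformly positive definite transport matrices \cite{DGJ}. They are also known for energy-transport models with a simplified heat equation \cite{JPR} or without an electric field \cite{ZJ}. We have found no large-data regularity theorem in the literature for a multispecies Nernst--Planck system with Joule heating in two or three dimensions.

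\smallskip
\noindent
{\bf Main results.}
We work on $\TT^d=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$. Initial data $(c_{i0},u_0,T_0)$ are called \emph{admissible} if they are smooth and
\[
0\le c_{i0}\not\equiv0,\qquad T_0>0,\qquad \na\cdot u_0=0,\qquad\int_{\TT^d}u_0\,dx=0,\qquad\int_{\TT^d}\sum_{i=1}^Nz_ic_{i0}\,dx=0.
\]
Such data generate a unique smooth solution on a maximal interval $[0,\cT^*)$; see Proposition~\ref{prop:local}. None of the following results restricts the size of the data.

\begin{Thm}\label{thm:main}
Let $d\in\{2,3\}$, $N\ge1$, $\frac32\le\gamma\le3$, $1\le\ell\le6$, and $\kappa,D>0$. There is $\delta=\delta(N,\gamma,\ell,\kappa/D)>0$ with the following property. Assume that
\begin{equation}\label{close}
|D_i-D|\le\delta D,\qquad i=1,\dots,N.
\end{equation}
Then, for all valences, all $\varepsilon,\nu>0$, and all admissible data:
\begin{enumerate}
\item[(i)] There is a constant $\Gamma_0$, independent of $u_0$, $\nu$, $\iota$, and $\cT^*$, such that
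\begin{equation}\label{bounds}
\sum_{i=1}^N\|c_i(t)\|_{L^\infty}+\|\na\phi(t)\|_{L^\infty}+\|T(t)^{-1}\|_{L^\infty}\le\Gamma_0,\qquad0\le t<\cT^*.
\end{equation}
\item[(ii)] If $\iota=0$ or $d=2$, then $\cT^*=\infty$.
\item[(iii)] If $d=3$, $\iota=1$, and $\cT^*<\infty$, then $\int_0^{\cT^*}\|\na u\|_{L^2}^4\,dt=\infty$.
\end{enumerate}
\end{Thm}

In two dimensions, a large heat capacity replaces the condition on the diffusivities.

\begin{Thm}\label{thm:2d}
Let $d=2$, and let $N\ge1$ and $D_1,\dots,D_N,\kappa,\ell>0$ be arbitrary. There is $\gamma_0$, depending only on these parameters, such that the following holds for $\gamma\ge\gamma_0$. For all valences, all $\varepsilon,\nu>0$, $\iota\in\{0,1\}$, and all admissible data, $\cT^*=\infty$ and \eqref{bounds} holds.
\end{Thm}

Our last result identifies the limit. Let $\bar c_i$ and $\bar n$ be the spatial means of $c_i$ and $n$, and set
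\begin{equation}\label{energy}
\mathcal K=\frac12\|u\|_{L^2}^2+\frac\varepsilon2\|\na\phi\|_{L^2}^2,\qquad
\mathcal E=\gamma\int_{\TT^d}nT\,dx+\mathcal K,\qquad T_\infty=\frac{\mathcal E}{\gamma\bar n}.
\end{equation}
The quantities $\bar c_i$, $\bar n$, $\mathcal E$, and $T_\infty$ are independent of time.

\begin{Thm}\label{thm:decay}
For each solution in Theorem~\ref{thm:main}(ii) or Theorem~\ref{thm:2d}, there is $\sigma>0$ such that
\[
\sum_{i=1}^N\|c_i(t)-\bar c_i\|_{C^k}+\|T(t)-T_\infty\|_{C^k}+\|u(t)\|_{C^k}\le C_ke^{-\sigma t}
\]
for all $t\ge0$ and $k\ge0$.
\end{Thm}

Global regularity persists if viscous heating is replaced by the buoyancy force used in \cite{AL} (Remark~\ref{rem:buoyancy}). These results have two limitations. First, they concern the flux \eqref{flux} and the heat equation \eqref{sys-T}. They do not settle the large-temperature problem for the thermodiffusive system of \cite{AL}, or the isothermal three-dimensional problem. Second, we do not know whether \eqref{close} can be removed when $d=3$.

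\smallskip
\noindent
{\bf Mathematical challenges and strategies.}
The entropy bounds the concentrations in $L\log L$, whereas the critical space in three dimensions is $L^{3/2}$. At constant temperature, an $L^2$ estimate produces the term $\int\rho\sum_iz_ic_i^2$. This has no sign for three or more species, which is the obstruction met in \cite{CIL}. A variable temperature adds a second difficulty. The Joule term is negative where ions diffuse against the field, so the temperature has no minimum principle. If it approaches zero, the drift $\na\phi/T$ becomes singular.

We resolve both difficulties with one estimate. Compressing the ions requires electrical work, and this work raises the temperature. In the simplest case the result is the adiabatic constraint $n\le CT^\gamma$ (Remark~\ref{rem:min}). Since $n\ge1$, it keeps $T$ away from zero. Together with the conservation of energy, it bounds $n$ in $L^{1+1/\gamma}$, which is subcritical in three dimensions for $\gamma=\frac32$.

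In general we replace this pointwise constraint by integrals of the form
\begin{equation}\label{family}
\int_{\TT^d}n^{1+\alpha}e^{\eta S}T^{-q}\,dx,
\end{equation}
where $-S$ is the entropy of mixing per particle. In their time derivatives, the Joule term gives a pointwise dissipation of the drift velocities $z_i\na\phi/T$. One integration by parts with the Poisson equation then leaves a quadratic form in these velocities and in the gradients. Its coefficients do not involve the valences, and this is why the valences are arbitrary. The factor $e^{\eta S}$ dissipates gradients of the composition and absorbs the differences between the diffusivities. The solvent is handled by adding two functionals with different values of $\alpha$.

The integrals \eqref{family} are modeled on the generalized entropies of Harten \cite{Harten} and on Tadmor's minimum entropy principle \cite{Tadmor}. See \cite{GP} for their behavior under diffusion and \cite{GDMT} for mixtures. Non-logarithmic entropies were used for energy transport without an electric field by Zamponi and J\"ungel \cite{ZJ}. The positive multiple of $\rho^2$ in the entropy dissipation is familiar from the isothermal theory \cite{CIL}. The new point is that these devices can be combined to control the self-consistent field of an arbitrary mixture.

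\smallskip
\noindent
{\bf Organization of the paper.}
Section~\ref{sec2} derives the evolution of \eqref{family}, and Section~\ref{sec3} selects the exponents that give Lyapunov functionals. Section~\ref{sec4} turns these into the bounds \eqref{bounds}. The local theory is in Section~\ref{sec5}. Theorems~\ref{thm:main} and~\ref{thm:2d} are proved in Section~\ref{sec6}, and Theorem~\ref{thm:decay} in Section~\ref{sec7}. Appendix~\ref{app} contains three auxiliary lemmas.

Integrals without limits are over $\TT^d$. The letters $C$ and $c$ stand for positive constants whose values may change.

\section{Generalized entropy identities}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4} we consider a smooth solution of \eqref{sys} on $[0,\cT^*)$ with $T>0$, and with $c_i>0$ for $t>0$. Differential identities are written for $t>0$. The functionals to which they apply are continuous up to $t=0$.

It is convenient to treat the solvent as a species with index $0$, concentration $1$, and valence $z_0=0$. Define the fractions
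\[
\theta_0=\frac1n,\qquad\theta_i=\frac{c_i}n\quad(1\le i\le N).
\]
For families of scalars or vectors $v=(v_0,\dots,v_N)$, write
\[
\av v=\sum_{i=0}^N\theta_iv_i,\qquad|v|_\theta^2=\av{|v|^2}.
\]
Products inside $\av{\cdot}$ are taken index by index. We introduce the vector fields
\[
A=\na\log n,\qquad B=\na\log T,\qquad F=\frac{\na\phi}T,
\]
\[
Y_i=\na\log\theta_i,\qquad Z_i=z_iF,\qquad X_i=A+Y_i+Z_i,\qquad f=\av Z .
\]
Then $J_i=-n\theta_iD_iX_i$ for $i\ge1$, and $\av Y=0$. Also $X_0=Z_0=0$, so the value assigned to $D_0$ is immaterial; we take $D_0=D_1$. Finally, let
\[
S=\av{\log\theta},\qquad\zeta_i=\log\theta_i-S,\qquad V=\av{DX},\qquad W=\av{\zeta DX},\qquad\lambda=\frac Kn .
\]
Since $s\log^2s\le1$ on $[0,1]$, we have
\begin{equation}\label{zeta}
-\log(N+1)\le S\le0,\qquad\av\zeta=0,\qquad|\zeta|_\theta^2\le N+1,\qquad\na S=\av{\zeta Y}.
\end{equation}
The thermal diffusivity $\lambda$ is a convex combination of $\kappa,\ell D_1,\dots,\ell D_N$.

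Summing \eqref{sys-c} over $i$ gives $\pa_tn+\na\cdot(n(u-V))=0$. Thus the operator $\cL=\pa_t+(u-V)\cdot\na$ satisfies
\begin{equation}\label{transport}
n\cL\psi=\pa_t(n\psi)+\na\cdot\big(n\psi(u-V)\big),\qquad\frac d{dt}\int n\psi=\int n\cL\psi
\end{equation}
for every smooth function $\psi$.

\begin{lem}\label{lem:balance}
The following identities hold:
\begin{align}
n\cL\log n&=\na\cdot(nV)-nV\cdot A,\label{bal-n}\\
n\cL S&=\na\cdot(nW)-n\av{DX\cdot Y},\label{bal-S}\\
n\cL\log T&=\na\cdot(n\lambda B)+n\lambda|B|^2+\frac n\gamma\av{DX\cdot Z}+\frac{2\nu}{\gamma T}|\DD u|^2.\label{bal-T}
\end{align}
\end{lem}

\begin{proof}
The first identity is the equation for $n$. By \eqref{sys-c} and \eqref{transport},
\[
n\cL\theta_i=\na\cdot\big(n\theta_i(D_iX_i-V)\big),\qquad0\le i\le N.
\]
Multiply by $1+\log\theta_i$ and sum. The fluxes $\theta_i(D_iX_i-V)$ add up to zero, and $\av{(\log\theta)(DX-V)}=W$. Together with $\av Y=0$, this gives \eqref{bal-S}. Since $\sum_iJ_i=-nV$, equation \eqref{sys-T} reads
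\begin{equation}\label{LT}
n\cL T=\na\cdot(K\na T)+\frac{nT}\gamma\av{DX\cdot Z}+\frac{2\nu}\gamma|\DD u|^2 .
\end{equation}
Division by $T$ gives \eqref{bal-T}.
\end{proof}

\begin{lem}\label{lem:laws}
The masses $\bar c_i$ and the energy $\mathcal E$ are conserved, $u$ has zero mean, and
\begin{equation}\label{second}
\frac d{dt}\int\Big(\sum_{i=1}^Nc_i\log c_i-\gamma n\log T\Big)=-\mathcal D,
\end{equation}
where
\[
\mathcal D=\int\Big(n\av{D|X|^2}+\gamma K|B|^2+\frac{2\nu}T|\DD u|^2\Big).
\]
\end{lem}

\begin{proof}
Mass conservation is immediate. The mean of $u$ is conserved because $\int\rho\na\phi=0$. From \eqref{sys-c}--\eqref{sys-u},
\[
\frac\varepsilon2\frac d{dt}\|\na\phi\|_{L^2}^2=\int\rho\,u\cdot\na\phi+\sum_i\int z_iJ_i\cdot\na\phi,\qquad
\frac12\frac d{dt}\|u\|_{L^2}^2=-\int\rho\,u\cdot\na\phi-2\nu\int|\DD u|^2 .
\]
Adding $\gamma$ times the integral of \eqref{sys-T} gives $\mathcal E'=0$. The integrand in \eqref{second} equals $n(\log n+S-\gamma\log T)$. Hence \eqref{second} follows from \eqref{transport} and Lemma~\ref{lem:balance}.
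\end{proof}

The Poisson equation enters through the following identity. If $\Phi>0$ is smooth and $G=\na\log\Phi$, then
\begin{equation}\label{poisson}
\int n\Phi\Big(\av{(A+Y)\cdot Z}+f\cdot(G-B)\Big)=\int\na\Big(\frac{\Phi\rho}T\Big)\cdot\na\phi=\int\frac{\Phi\rho^2}{\varepsilon T}\ge0 .
\end{equation}
Here we used $\na\rho\cdot F=n\av{(A+Y)\cdot Z}$ and $\rho F=nf$.

\begin{prop}\label{prop:identity}
Let $\alpha,\eta,q,\mu\ge0$, and set
\[
\Phi=n^\alpha e^{\eta S}T^{-q},\qquad G=\na\log\Phi=\alpha A+\eta\av{\zeta Y}-qB .
\]
Then
\begin{equation}\label{key}
\frac d{dt}\int n\Phi+\int n\Phi\,\cQ\le0,
\end{equation}
where
\begin{equation}\label{Q}
\begin{aligned}
\cQ={}&G\cdot(\alpha V+\eta W-q\lambda B)+\alpha V\cdot A+\eta\av{DX\cdot Y}+q\lambda|B|^2+\frac q\gamma\av{DX\cdot Z}\\
&-\mu\Big(\av{(A+Y)\cdot Z}+f\cdot(G-B)\Big).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{transport},
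\[
\frac d{dt}\int n\Phi=\int\Phi\,\big(\alpha\,n\cL\log n+\eta\,n\cL S-q\,n\cL\log T\big).
\]
Insert Lemma~\ref{lem:balance} and integrate the three divergences by parts. This produces the first line of \eqref{Q} and a viscous term, which has the favorable sign. Adding $\mu$ times the nonnegative quantity \eqref{poisson} to the right-hand side gives \eqref{key}.
\end{proof}

\section{Lyapunov functionals}\label{sec3}

We now choose the exponents so that the forms \eqref{Q}, or a positive combination of them, are nonnegative. All estimates in this section are pointwise, and their constants are independent of the solution and of the valences.

\begin{prop}\label{prop:lyap3}
Let $N,\gamma,\ell,\kappa,D$ be as in Theorem~\ref{thm:main}. There are $q\in(3,5)$, $\alpha\in(q/3,q-1)$, and $\Lambda,\eta,\delta>0$, depending only on $N,\gamma,\ell,\kappa/D$, such that \eqref{close} implies that
\begin{equation}\label{H3}
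\int\big(n^{1+\alpha}+\Lambda n\big)e^{\eta S}T^{-q}\,dx
\end{equation}
is nonincreasing in time.
\end{prop}

\begin{proof}
The form \eqref{Q} is homogeneous of degree one in $(D_i,\kappa,\mu)$, so we may assume $D=1$. We take $\mu=y:=q/\gamma$. We write $\cQ_\alpha$ for \eqref{Q} to display its dependence on $\alpha$, and we set
\[
R^2=|A|^2+|B|^2+|Z|_\theta^2 .
\]
By Proposition~\ref{prop:identity}, it suffices to prove
\begin{equation}\label{goal}
n^\alpha\cQ_\alpha+\Lambda\cQ_0\ge0 .
\end{equation}

\medskip
{\bf Step 1. The unperturbed form.}
Let $\cQ_\alpha^\circ$ denote \eqref{Q} with $\eta=0$ and all $D_i=1$. In that case $V=A+f$, and $\lambda$ equals $\lambda^\circ=\kappa\theta_0+\ell(1-\theta_0)$. The choice $\mu=y$ removes $Y$ from the form, because $\av{X\cdot Z}-\av{(A+Y)\cdot Z}=|Z|_\theta^2$. Expanding the remaining terms gives
\begin{equation}\label{Q0}
\begin{aligned}
\cQ_\alpha^\circ={}&\alpha(\alpha+1)|A|^2-\alpha q(1+\lambda^\circ)A\cdot B+q(q+1)\lambda^\circ|B|^2\\
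&+\alpha(\alpha+1-y)A\cdot f+\big(y(q+1)-\alpha q\big)B\cdot f+y|Z|_\theta^2 .
\end{aligned}
\end{equation}

\medskip
{\bf Step 2. Large concentrations.}
Consider first $\alpha=1$, $q=3$, and $\lambda^\circ=\ell$. We have $|Z|_\theta^2=|f|^2+|Z-f|_\theta^2$. Therefore \eqref{Q0} is the sum of $y|Z-f|_\theta^2$ and of the form
\[
2a^2-(1+\ell)ab+\tfrac43\ell b^2+(2-y)as+\big(\tfrac43y-1\big)bs+ys^2,
\]
evaluated on each Cartesian component $(a,b,s)$ of $(A,3B,f)$. Our hypotheses mean that $(y,\ell)\in[1,2]\times[1,6]$. The coefficients are affine in $(y,\ell)$, so positive definiteness need only be checked at the four corners. Minimizing in $s$ gives
\[
2a^2-(1+\ell)ab+\big(\tfrac43\ell-\tfrac{25}{72}\big)b^2\quad(y=2),\qquad
\tfrac74a^2-\big(\ell+\tfrac76\big)ab+\big(\tfrac43\ell-\tfrac1{36}\big)b^2\quad(y=1).
\]
The discriminants are $\ell^2-\frac{26}3\ell+\frac{34}9$ and $\ell^2-7\ell+\frac{14}9$. Both are negative at $\ell=1$ and at $\ell=6$.

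By continuity, we can fix $q\in(3,5)$ close to $3$ and $\alpha\in(q/3,q-1)$ close to $1$ so that the form is still positive definite when $\lambda^\circ=\ell$. Since $\lambda^\circ-\ell=(\kappa-\ell)/n$, there is $n_*\ge1$ such that
\begin{equation}\label{large}
\cQ_\alpha^\circ\ge cR^2\qquad\text{whenever }n\ge n_* .
\end{equation}

\medskip
{\bf Step 3. Bounded concentrations.}
Because $Z_0=0$, the Cauchy--Schwarz inequality gives
\[
|f|^2\le(1-\theta_0)|Z|_\theta^2\le\frac{\lambda^\circ}\ell|Z|_\theta^2 .
\]
Consequently,
\[
\cQ_0^\circ\ge q(q+1)\lambda^\circ|B|^2-\frac{y(q+1)}{\sqrt\ell}\sqrt{\lambda^\circ}\,|B|\,|Z|_\theta+y|Z|_\theta^2 .
\]
The right-hand side is positive definite in $(\sqrt{\lambda^\circ}|B|,|Z|_\theta)$ if $q+1<4\gamma\ell$. This holds because $q<5$ and $\gamma\ell\ge\frac32$. As $\lambda^\circ\ge\min\{\kappa,\ell\}$, we obtain, for every $n\ge1$,
\[
\cQ_0^\circ\ge c\big(|B|^2+|Z|_\theta^2\big).
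\]
Since $\alpha>1$, Young's inequality in \eqref{Q0} also gives, for every $n\ge1$,
\[
\cQ_\alpha^\circ\ge|A|^2-C\big(|B|^2+|Z|_\theta^2\big).
\]
We use these two bounds for $n\le n_*$ and \eqref{large} for $n\ge n_*$. They show that there are $\Lambda,c_*>0$ with
\begin{equation}\label{coercive}
n^\alpha\cQ_\alpha^\circ+\Lambda\cQ_0^\circ\ge c_*n^\alpha R^2\qquad\text{for all }n\ge1 .
\end{equation}

\medskip
{\bf Step 4. Different diffusivities.}
Let $\beta\in\{0,\alpha\}$, $0<\eta\le1$, and $0<\delta\le\frac12$. By \eqref{zeta} and \eqref{close}, replacing every $D_i$ by $1$ changes $\cQ_\beta$ by at most $C\delta(R^2+|Y|_\theta^2)$. After this replacement, $W=\av{\zeta Y}+\av{\zeta Z}$, and the form equals $\cQ_\beta^\circ$ plus
\[
\eta|Y|_\theta^2+\eta\av{Y\cdot Z}+\eta\av{\zeta Y}\cdot\big(\beta(A+f)-q\lambda^\circ B-yf\big)+\eta(\beta A-qB)\cdot W+\eta^2\av{\zeta Y}\cdot W .
\]
Using \eqref{zeta} again, we find
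\[
\cQ_\beta\ge\cQ_\beta^\circ+\eta|Y|_\theta^2-C\eta R\big(R+|Y|_\theta\big)-C\eta^2|Y|_\theta^2-C\delta\big(R^2+|Y|_\theta^2\big).
\]
Assume $C\eta\le\frac14$ and $C\delta\le\frac\eta2$. Since $C\eta R|Y|_\theta\le\frac\eta4|Y|_\theta^2+C^2\eta R^2$, all terms containing $Y$ are absorbed, and $\cQ_\beta\ge\cQ_\beta^\circ-C'\eta R^2$. Combining this with \eqref{coercive} and $n\ge1$ yields
\[
n^\alpha\cQ_\alpha+\Lambda\cQ_0\ge\big(c_*-C'(1+\Lambda)\eta\big)n^\alpha R^2 .
\]
Choosing first $\eta$ and then $\delta$ small proves \eqref{goal}.
\end{proof}

\begin{rem}\label{rem:min}
Suppose $D_1=\dots=D_N=\kappa=1$ and $\ell=1$. For $q=\gamma\alpha$, formula \eqref{Q0} becomes
\[
\cQ_\alpha^\circ=\alpha^2|A-\gamma B|^2+\alpha\big(|A|^2+A\cdot f+\gamma|B|^2+B\cdot f+|Z|_\theta^2\big).
\]
This is nonnegative for every $\alpha>0$ when $\gamma\ge\frac13$. Letting $\alpha\to\infty$ shows that $\max_x nT^{-\gamma}$ is nonincreasing, whatever the valences are.
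\end{rem}

\begin{prop}\label{prop:lyap2}
Let $N\ge1$ and $D_1,\dots,D_N,\kappa,\ell>0$. There is $\gamma_0\ge3$, depending only on these parameters, such that for $\gamma\ge\gamma_0$ and $\alpha=3/\gamma$ the integral
\begin{equation}\label{H2}
\int n^{1+\alpha}e^{\alpha S}T^{-3}\,dx
\end{equation}
is nonincreasing in time.
\end{prop}

\begin{proof}
Let $D_*=\min_iD_i$. Apply Proposition~\ref{prop:identity} with $q=3$, $\eta=\alpha$, and $\mu=2\alpha D_*$. Since $q/\gamma=\alpha$, three terms of \eqref{Q} add up to $\alpha\av{D|X|^2}$, and
\[
\cQ=\alpha\Big(\av{D|X|^2}-2D_*\av{(A+Y)\cdot Z}\Big)+3\lambda|B|^2+G\cdot\big(\alpha(V+W)-3\lambda B\big)-2\alpha D_*f\cdot(G-B).
\]
Put $R^2=|A+Y|_\theta^2+|Z|_\theta^2$. The first parenthesis is at least $D_*R^2$. Moreover,
\[
G=-3B+\alpha\av{(1+\zeta)(A+Y)} .
\]
By \eqref{zeta}, we thus have $|G+3B|\le C\alpha R$ and $|V|+|W|+|f|\le CR$, with $C$ independent of $\gamma$. It follows that
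\[
\cQ\ge\alpha D_*R^2+12\lambda|B|^2-C\alpha R|B|-C\alpha^2R^2 .
\]
As $\lambda\ge\min\{\kappa,\ell D_*\}$, this is nonnegative when $\alpha$ is small enough.
\end{proof}

\section{Boundedness of the concentrations and positive lower boundedness of the temperature}\label{sec4}

The next criterion uses no information on the velocity other than incompressibility.

\begin{prop}[Criterion for boundedness]\label{prop:criterion}
Let $d\in\{2,3\}$, and let $\alpha,q$ satisfy
\begin{equation}\label{exponents}
q\ge3,\qquad q>d,\qquad\frac{d-2}d\,q<\alpha\le q-1 .
\end{equation}
If
\begin{equation}\label{M}
\sup_{0\le t<\cT^*}\int n^{1+\alpha}T^{-q}\,dx\le M,
\end{equation}
then \eqref{bounds} holds, with $\Gamma_0$ independent of $u_0$, $\nu$, $\iota$, and $\cT^*$.
\end{prop}

\begin{proof}
Multiply \eqref{sys-c} by $mc_i^{m-1}$, where $m\ge2$, and apply Young's inequality. The advection term vanishes, and we obtain
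\begin{equation}\label{Lm}
\frac d{dt}\int c_i^m+D_i\|\na c_i^{m/2}\|_{L^2}^2\le m^2D_iz_i^2\int|F|^2c_i^m .
\end{equation}

\medskip
{\bf Step 1. Uniform bounds for the concentrations in $L^4$.}
Let
\[
\Theta=\Big(1+\sum_{i=1}^N\|c_i^2\|_{H^1}^2\Big)^{\frac1{3d+2}},\qquad r=\frac{4q-2(1+\alpha)}{q-2}.
\]
Conditions \eqref{exponents} imply $1\le r\le12$. By H\"older's inequality, \eqref{M}, and Lemma~\ref{lem:interp},
\[
\int n^4T^{-2}=\int\big(n^{1+\alpha}T^{-q}\big)^{\frac2q}\,n^{4-\frac{2(1+\alpha)}q}
\le M^{\frac2q}\|n\|_{L^r}^{4-\frac{2(1+\alpha)}q}\le C\Theta^{3d-\frac{2d\alpha}q}.
\]
The same lemma gives $\|\na\phi\|_{L^\infty}^2\le C\Theta^{2d-2}$ and $\sum_i\|c_i\|_{L^4}^4\le C\Theta^{3d}$. Summing \eqref{Lm} with $m=4$ therefore yields
\[
\frac d{dt}\sum_i\|c_i\|_{L^4}^4+c\,\Theta^{3d+2}\le C\Theta^{5d-2-\frac{2d\alpha}q}+C\Theta^{3d}.
\]
The lower bound on $\alpha$ in \eqref{exponents} says precisely that $5d-2-2d\alpha/q<3d+2$. By Young's inequality,
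\[
\frac d{dt}\sum_i\|c_i\|_{L^4}^4+c\sum_i\|c_i\|_{L^4}^4\le C .
\]
Thus the concentrations are uniformly bounded in $L^4$. Since $4>d$, the field $\na\phi$ is uniformly bounded in $L^\infty$.

\medskip
{\bf Step 2. Uniform bounds for the concentrations in $L^\infty$.}
Because $n\ge1$, assumption \eqref{M} bounds $T^{-1}$ in $L^q$. By Step 1,
\begin{equation}\label{Fq}
\sup_{0\le t<\cT^*}\big\||F|^2+T^{-1}\big\|_{L^{q/2}}\le C,\qquad\frac q2>\frac d2 .
\end{equation}
Lemma~\ref{lem:moser}, applied to \eqref{Lm}, now bounds each $c_i$ in $L^\infty$.

\medskip
{\bf Step 3. Lower bound for the temperature.}
Let $\tilde\rho=\sum_iD_iz_ic_i$. The Joule term equals
\[
nT\av{DX\cdot Z}=\na\tilde\rho\cdot\na\phi+T\sum_iD_iz_i^2c_i|F|^2 .
\]
For $s\in\mathbb R$, multiply \eqref{LT} by $sT^{s-1}$. Integrate the conduction term and the term containing $\na\tilde\rho$ by parts. This gives
\begin{equation}\label{Ts}
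\begin{aligned}
\frac d{dt}\int nT^s={}&-s(s-1)\int T^s\Big(K|B|^2+\frac{\tilde\rho}\gamma B\cdot F\Big)\\
&+\frac s\gamma\int T^s\Big(\frac{\tilde\rho\rho}{\varepsilon T}+\sum_iD_iz_i^2c_i|F|^2+\frac{2\nu}T|\DD u|^2\Big).
\end{aligned}
\end{equation}
If $|s|\ge2$, then $\frac12s^2\le s(s-1)\le\frac32s^2$. Using $K\ge\kappa$, Step 2, and Young's inequality, we obtain
\begin{equation}\label{Tm}
\frac d{dt}\int nT^s+\kappa\|\na T^{s/2}\|_{L^2}^2\le Cs^2\int\big(|F|^2+T^{-1}\big)T^s+\frac{2\nu s}\gamma\int T^{s-1}|\DD u|^2 .
\end{equation}
For $s\le-2$ the last term is nonpositive. In view of \eqref{Fq}, Lemma~\ref{lem:moser} applies to $v=T^{-1}$ with weight $\omega=n$. It bounds $T^{-1}$ in $L^\infty$, and \eqref{bounds} follows.
\end{proof}

\section{Local well-posedness}\label{sec5}

Let $\mathbb P$ be the Leray projection. For $w=(c_1,\dots,c_N,T,u)$, system \eqref{sys} is equivalent to
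\begin{subequations}\label{nondiv}
\begin{align}
\pa_tc_i-D_i\Delta c_i&=\na\cdot\big(D_iz_ic_iF-c_iu\big),\label{nd-c}\\
\pa_tT-\lambda\Delta T&=\Big(\frac{\na K-\sum_iJ_i}n-u\Big)\cdot\na T+\frac1{\gamma n}\Big(-\sum_iz_iJ_i\cdot\na\phi+2\nu|\DD u|^2\Big),\label{nd-T}\\
\pa_tu-\nu\Delta u&=-\mathbb P\big(\iota\,u\cdot\na u+\rho\na\phi\big),\label{nd-u}
\end{align}
\end{subequations}
with $\phi=(-\varepsilon\Delta)^{-1}(\rho-\bar\rho)$. We abbreviate this as $\pa_tw-\mathcal A(w)\Delta w=\mathcal N(w)$. The matrix $\mathcal A$ is diagonal. After $\Delta\phi$ is replaced using the Poisson equation, $\mathcal N$ involves only $w$, $\na w$, and $\na\phi$.

\begin{prop}\label{prop:local}
Admissible data generate a unique smooth solution of \eqref{sys} on a maximal interval $[0,\cT^*)$. It satisfies $T>0$, and $c_i>0$ for $t>0$. If $\cT^*<\infty$ and $\inf T>0$, then $w\notin W^{2,1}_m(\TT^d\times(0,\cT^*))$ for every $m>d+2$.
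\end{prop}

\begin{proof}
Fix $m>d+2$ and let $E_\tau=W^{2,1}_m(\TT^d\times(0,\tau))$. Let $w^\circ$ solve $\pa_tw^\circ=\mathcal A(w_0)\Delta w^\circ$ with initial value $w_0$. Consider the functions $\tilde w\in E_\tau$ with $\tilde w(0)=w_0$ and $\|\tilde w-w^\circ\|_{E_\tau}\le1$. Map each such $\tilde w$ to the solution of
\[
\pa_tw-\mathcal A(w_0)\Delta w=\big(\mathcal A(\tilde w)-\mathcal A(w_0)\big)\Delta\tilde w+\mathcal N(\tilde w),\qquad w(0)=w_0 .
\]
By Lemma~\ref{lem:parabolic}(ii), there is $\beta>0$ such that
\[
\|\tilde w-w_0\|_{L^\infty_tC^1_x}\le C\tau^\beta,\qquad\|\tilde w_1-\tilde w_2\|_{L^\infty_tC^1_x}\le C\tau^\beta\|\tilde w_1-\tilde w_2\|_{E_\tau}.
\]
In particular, $T$, $n$, and $K$ stay away from zero for small $\tau$. On this set, $\mathcal A$ is Lipschitz in $L^\infty$ and $\mathcal N$ is Lipschitz from $C^1$ to $L^m$. By Lemma~\ref{lem:parabolic}(i), the map is a contraction for a time $\tau$ that depends only on $\|w_0\|_{W^{2-2/m,m}}$, $\min T_0$, and the parameters. This gives local existence and uniqueness.

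Since $\na w$ is bounded, Lemma~\ref{lem:parabolic}(i) gives $w\in W^{2,1}_m$ for all finite $m$. Suppose that the spatial derivatives of $w$ up to order $k$ belong to all these spaces. Then those of order $k+1$ are bounded. Differentiate \eqref{nondiv} $k+1$ times, using a difference quotient for the last derivative. On the right-hand side, derivatives of order $k+2$ occur only linearly and with bounded coefficients. Lemma~\ref{lem:parabolic}(i) then gives the assertion for $k+1$. Time derivatives are recovered from the equations, so $w$ is smooth.

Each $c_i$ solves a linear parabolic equation with smooth coefficients, so its positivity follows from the strong maximum principle. Finally, suppose that $\cT^*<\infty$, $\inf T>0$, and $w\in W^{2,1}_m(\TT^d\times(0,\cT^*))$. Then $w(t)$ is bounded in $W^{2-2/m,m}$. The construction can be restarted close to $\cT^*$ with a fixed $\tau$, which contradicts maximality.
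\end{proof}

\section{Extension of the Local Solution}\label{sec6}

We prove Theorems~\ref{thm:main} and~\ref{thm:2d} together.

\medskip
{\bf Step 1. Bounds that do not involve the velocity.}
Under the hypotheses of Theorem~\ref{thm:main}, use Proposition~\ref{prop:lyap3}. Under those of Theorem~\ref{thm:2d}, use Proposition~\ref{prop:lyap2}. In both cases the exponents satisfy \eqref{exponents}. Since $S$ is bounded by \eqref{zeta}, we obtain \eqref{M}, with $M$ determined by $c_{i0}$, $T_0$, and the parameters of the functional. Proposition~\ref{prop:criterion} yields \eqref{bounds}. In particular, the force $\rho\na\phi$ is uniformly bounded.

If $d=3$ and $\iota=1$, we assume from now on that $\cT^*<\infty$ and $\int_0^{\cT^*}\|\na u\|_{L^2}^4\,dt<\infty$, and we seek a contradiction. In the other cases, all constants below are independent of $\cT^*$.

\medskip
{\bf Step 2. Uniform bounds for the velocity in $W^{1,\infty}$.}
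Test \eqref{sys-u} with $-\Delta u$. If $\iota=0$ or $d=2$, the inertial term contributes nothing, and
\[
\frac d{dt}\|\na u\|_{L^2}^2+\nu\|\Delta u\|_{L^2}^2\le C .
\]
In the remaining case there is an additional term $C\|\na u\|_{L^2}^6$, which is handled by Gr\"onwall's inequality. Thus $u$ is uniformly bounded in $H^1\subset L^6$.

We next use Duhamel's formula on time intervals of length at most one, together with
\[
\|\na^je^{\nu t\Delta}\mathbb Pg\|_{L^r}\le Ct^{-\frac j2-\frac d2(\frac1s-\frac1r)}\|g\|_{L^s},\qquad1<s<\infty,\quad s\le r\le\infty,\quad 0<t\le1 .
\]
Writing the inertial term as $\na\cdot(u\otimes u)$ and taking $(s,r)=(3,12)$ and then $(6,\infty)$ bounds $u$ in $L^\infty$. Writing it as $u\cdot\na u$ and taking $(s,r)=(2,4)$ and then $(4,\infty)$ bounds $\na u$ in $L^\infty$. In each application the singularity in time is at most $t^{-7/8}$.

\medskip
{\bf Step 3. Upper bound for the temperature.}
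By \eqref{bounds} and Step 2, the right-hand side of \eqref{Tm} is at most $Cs^2\int T^s$ for $s\ge2$. Conservation of energy gives $\|T\|_{L^1}\le\mathcal E/\gamma$. Lemma~\ref{lem:moser}, with $v=T$ and $\omega=n$, bounds $T$ uniformly in $L^\infty$.

\medskip
{\bf Step 4. Parabolic regularity.}
All components of $w$ are now bounded. We apply Lemma~\ref{lem:parabolic} on subintervals of $[0,\cT^*)$ of length at most two. Near $t=0$ we use the smoothness of the data, and elsewhere we use a cutoff in time.

The right-hand side of \eqref{nd-c} is the divergence of a bounded field. Hence $c_i$ is H\"older continuous, and $\na c_i\in L^m$ for every finite $m$. It follows that $\lambda$ is H\"older continuous and that $J_i,\na K\in L^m$. Equation \eqref{nd-T} is therefore a linear equation for $T$ to which Lemma~\ref{lem:parabolic}(i) applies. We obtain $T\in W^{2,1}_m$, so $\na T$ is bounded. The right-hand sides of \eqref{nd-c} and \eqref{nd-u} now belong to $L^m$, and thus $w\in W^{2,1}_m$. These bounds are uniform in the position of the time interval.

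\medskip
{\bf Step 5. Extension.}
If $\cT^*$ were finite, Step 4 and \eqref{bounds} would contradict Proposition~\ref{prop:local}. This proves Theorem~\ref{thm:main}(ii),(iii) and Theorem~\ref{thm:2d}. In the global cases, the induction in the proof of Proposition~\ref{prop:local}, with cutoffs in time, also gives
\begin{equation}\label{Ck}
\sup_{t\ge0}\|w(t)\|_{C^k}<\infty\qquad\text{for every }k\ge0 .
\end{equation}
\qed

\begin{rem}\label{rem:buoyancy}
Suppose that $2\nu|\DD u|^2$ is dropped from \eqref{sys-T}, and that a buoyancy force $g\alpha_T(T-\overline T)\vec k$ is added to \eqref{sys-u}, where $\overline T$ is the spatial mean. Then Theorems~\ref{thm:main} and~\ref{thm:2d} remain true. Indeed, Step 1 is unchanged. Identity \eqref{Ts} with $s=1$ gives $\frac d{dt}\int nT\le C$. Inequality \eqref{Tm} no longer contains $u$, so Lemma~\ref{lem:moser} bounds $T$ on every finite time interval. The total force is then bounded on such intervals, and Steps 2, 4, and 5 exclude blow-up as before.
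\end{rem}

\section{Long-time behavior}\label{sec7}

We prove Theorem~\ref{thm:decay}. With $h(s)=s-1-\log s$, consider the relative entropy
\[
\mathcal R=\sum_{i=1}^N\int c_i\log\frac{c_i}{\bar c_i}+\gamma\int n\,h\Big(\frac T{T_\infty}\Big)+\frac{\mathcal K}{T_\infty}.
\]
By \eqref{energy} and Lemma~\ref{lem:laws}, it differs by a constant from the integral in \eqref{second}. Hence $\mathcal R'=-\mathcal D$. The concentrations are bounded above, and the temperature is bounded above and below. Therefore $\mathcal R$ is comparable to
\[
\sum_{i=1}^N\|c_i-\bar c_i\|_{L^2}^2+\|T-T_\infty\|_{L^2}^2+\mathcal K .
\]

Taking $\Phi=1$ in \eqref{poisson} gives
\[
2\int n\av{(A+Y)\cdot Z}\ge2\int nf\cdot B\ge-\int n\big(|Z|_\theta^2+|B|^2\big).
\]
Expanding $|X|_\theta^2$, we deduce that
\[
\int n\big(|X|_\theta^2+|B|^2\big)\ge\int n|A+Y|_\theta^2=\sum_{i=1}^N\int\frac{|\na c_i|^2}{c_i}.
\]
The upper bounds on $c_i$ and $T$ now imply
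\[
\mathcal D\ge c\Big(\sum_{i=1}^N\|\na c_i\|_{L^2}^2+\|\na T\|_{L^2}^2+\|\na u\|_{L^2}^2\Big).
\]
Since $\rho=\sum_iz_i(c_i-\bar c_i)$, Poincar\'e's inequality gives $\sum_i\|c_i-\bar c_i\|_{L^2}^2+\mathcal K\le C\mathcal D$. For the temperature, let $\widehat T=\bar n^{-1}\int nT$. Then $\|T-\widehat T\|_{L^2}\le C\|\na T\|_{L^2}$, because $n$ is bounded. Moreover,
\[
|\widehat T-T_\infty|^2=\frac{\mathcal K^2}{\gamma^2\bar n^2}\le\frac{\mathcal E\,\mathcal K}{\gamma^2\bar n^2}\le C\mathcal D .
\]
Thus $\mathcal R\le C\mathcal D$, and the solution converges exponentially in $L^2$. Interpolation with \eqref{Ck} gives convergence in every $C^k$, at half the $L^2$ rate. \qed

\appendix

\section{Auxiliary lemmas}\label{app}

\begin{lem}\label{lem:interp}
Let $d\in\{2,3\}$, $c_i\ge0$, and $\|c_i\|_{L^1}\le M$. Let $n$ and $\phi$ be given by \eqref{nK} and \eqref{sys-phi}, and set $\Theta^{3d+2}=1+\sum_i\|c_i^2\|_{H^1}^2$. Then
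\[
\|n\|_{L^r}\le C\Theta^{d(1-\frac1r)}\quad(1\le r\le12),\qquad\|\na\phi\|_{L^\infty}\le C\Theta^{d-1},
\]
where $C$ depends only on $M$, $N$, $\varepsilon$, and the valences.
\end{lem}

\begin{proof}
By H\"older's inequality, it suffices to prove the first estimate for $r=12$. If $d=3$, this is the embedding $H^1\subset L^6$ applied to $c_i^2$. If $d=2$, the Gagliardo--Nirenberg and H\"older inequalities give
\[
\|c_i\|_{L^{12}}^2\le C\|c_i^2\|_{H^1}^{2/3}\|c_i\|_{L^4}^{2/3}\le C\Theta^{8/3}\|c_i\|_{L^{12}}^{6/11},
\]
so $\|c_i\|_{L^{12}}\le C\Theta^{11/6}$. The gradient of the periodic Green function is bounded by $C|x|^{1-d}$. Splitting the convolution at distance $\Theta^{-1}$ yields
\[
\|\na\phi\|_{L^\infty}\le C\Theta^{d-1}\|\rho\|_{L^1}+C\Theta^{\frac d4-1}\|\rho\|_{L^4}\le C\Theta^{d-1}.\qedhere
\]
\end{proof}

The next lemma is a weighted form of the iteration of Moser and Alikakos \cite{Alikakos}.

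\begin{lem}\label{lem:moser}
Let $d\in\{2,3\}$, $r>d/2$, and $M\ge1$. Let $v\ge0$ and $\omega$ be smooth on $\TT^d\times[0,\cT)$, with $1\le\omega\le M$. Suppose that $\|v(0)\|_{L^\infty}$, $\|v(t)\|_{L^1}$, and $\|g(t)\|_{L^r}$ are at most $M$. If
\[
\frac d{dt}\int\omega v^m+\frac1M\|\na v^{m/2}\|_{L^2}^2\le m^2\int gv^m
\]
for all $m=2^j$ with $j\ge1$, then $v\le C(M,r,d)$.
\end{lem}

\begin{proof}
Let $r'=r/(r-1)$. The embedding $H^1\subset L^{2r'}$ is subcritical. By interpolation, there is $\beta>0$ such that
\[
\|\psi\|_{L^{2r'}}^2\le s\|\na\psi\|_{L^2}^2+Cs^{-\beta}\|\psi\|_{L^1}^2,\qquad0<s\le1 .
\]
For $\psi=v^{m/2}$, we have $m^2\int gv^m+\int\omega v^m\le2Mm^2\|\psi\|_{L^{2r'}}^2$. Taking $s=(2M^2m^2)^{-1}$ gives
\[
\frac d{dt}\int\omega v^m+\int\omega v^m\le Cm^{2+2\beta}\|v\|_{L^{m/2}}^m .
\]
Hence $U_j=\max\{M,\sup_t\|v(t)\|_{L^{2^j}}\}$ satisfies $U_0=M$ and
\[
U_j\le\big(C2^{(2+2\beta)j}\big)^{2^{-j}}U_{j-1}.
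\]
The infinite product of these factors converges.
\end{proof}

Finally, we state the linear parabolic estimates used above. The space $W^{2,1}_m$ consists of the functions $v$ with $v,\na v,\na^2v,\pa_tv\in L^m$.

\begin{lem}\label{lem:parabolic}
Let $Q=\TT^d\times(0,\tau)$ with $\tau\le2$, and let $d+2<m<\infty$.
\begin{enumerate}
\item[(i)] Let $a$ be positive and H\"older continuous on $\overline Q$. Let $b,g\in L^m(Q)$ and $v_0\in W^{2-2/m,m}$. Then the problem $\pa_tv-a\Delta v+b\cdot\na v=g$, $v(0)=v_0$, has a unique solution in $W^{2,1}_m(Q)$, and
\[
\|v\|_{W^{2,1}_m}\le C\big(\|g\|_{L^m}+\|v_0\|_{W^{2-2/m,m}}\big).
\]
The constant depends only on $d$, $m$, $\min a$, the H\"older norm of $a$, and $\|b\|_{L^m}$.
\item[(ii)] If $v\in W^{2,1}_m(Q)$, then $v\in C([0,\tau];W^{2-2/m,m})$, and $v$ and $\na v$ are H\"older continuous on $\overline Q$. The corresponding norms are at most $C(\|v\|_{W^{2,1}_m}+\|v(0)\|_{W^{2-2/m,m}})$, with $C$ independent of $\tau$.
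\item[(iii)] Let $D>0$ and $\pa_tv-D\Delta v=\na\cdot g_1+g_2$, with $v(0)=0$ and $g_1,g_2\in L^\infty(Q)$. Then a H\"older norm of $v$ and $\|\na v\|_{L^m}$ are at most $C(\|g_1\|_{L^\infty}+\|g_2\|_{L^\infty})$.
\end{enumerate}
\end{lem}

Parts (i) and (ii) are the periodic versions of \cite[Chapter IV, Theorem 9.1, and Chapter II, Lemmas 3.3 and 3.4]{LSU}. For (iii), write $v=\na\cdot v_1+v_2$, where $\pa_tv_j-D\Delta v_j=g_j$ and $v_j(0)=0$, and apply (i) and (ii).

\end{document}
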